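\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{titlesec}
\titleformat{\section}[block]{\large\normalfont\filcenter}{\thesection.}{.5em}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{.5em}{}
\titleformat{\subsubsection}[runin]{\normalfont\bfseries}{\thesubsubsection.}{.5em}{}
\usepackage{amsthm,amsmath,amssymb,epigraph}
\usepackage[margin=1.25in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[square,authoryear]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Xo}{X^{\circ}}
\newcommand{\ep}{\varepsilon}
\newcommand{\df}[1]{\textbf{\textit{#1}}}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}
\title{How Fast Can Inequality Aversion Fall?\\ \Large Self-referential welfare criteria beyond monotone fans}
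\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Fan social welfare function evaluates a utility profile by its lowest weighted average over a set of weights $\Pi(v)$, where $v$ is the resulting level of welfare. Echenique, Mekonnen, and Yenmez characterize these criteria for finite societies when $\Pi$ is monotone. We allow any population and drop the monotonicity of $\Pi$. Welfare is uniquely determined at every positive profile if and only if $\Pi$ is continuous and $\Pi(v)\subseteq\frac vw\Pi(w)+(1-\frac vw)\Delta$ for all $v<w$, where $\Delta$ is the set of all weights. These fans correspond one-to-one to the monotone, continuous, convex, and mixing-invariant preferences. If utilities range over the whole real line, determinacy alone forces inequality aversion to be nondecreasing in welfare. We also give representations without convexity, without the Inada condition, and without mixing invariance.
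\end{abstract}

\section{Introduction}

\setlength{\epigraphwidth}{.75\textwidth}
\epigraph{Can it be asserted that our judgement of the extent of inequality will not vary according to whether the people involved are generally poor or generally rich?}{\textit{On Economic Inequality}\\ \citet{sen}}

Hard times can push distributive priorities in either direction. A hospital in a disaster turns from its sickest patients to those it is most likely to save, while a government in a recession may protect its poorest students at the expense of the rest. \citet*{EMY}, henceforth EMY, capture both responses in one model. Each welfare level $v$ has its own set $\Pi(v)$ of welfare weights, and the welfare of a utility profile $x$ solves
\begin{equation}\label{eq:fp}
v=\min_{\pi\in\Pi(v)}\pi\cdot x .
\end{equation}
They call $\Pi$ a \emph{fan}. Their main theorem says that, in a finite society, continuous fans that expand with $v$ are characterized by monotonicity, strong continuity, convexity, mixing invariance, and increasing inequality aversion. A companion theorem covers fans that contract, under a weaker continuity axiom and an Inada condition.

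Neither theorem covers a planner who favors the worst-off in a recession and also practices triage in a catastrophe. Her fan expands over one range of welfare and contracts over another. But once a fan may contract, continuity no longer ensures that \eqref{eq:fp} determines welfare.

\begin{example}\label{ex:fast}
There are two agents. At level $v$ the planner puts weight $\rho(v)$ on the lowest utility and $1-\rho(v)$ on the average. Let $\rho$ equal $1$ up to $v=1$, fall linearly to $0$ at $v=2$, and stay there. For $x=(1/2,9/2)$, equation \eqref{eq:fp} has the three solutions $1/2$, $3/2$, and $5/2$. The planner could agree to use the least solution. Welfare then equals $1$ at $(1,5)$, but $3+\ep$ at $(1+\ep,5+\ep)$ for every $\ep>0$.
\end{example}

We find the exact line between fans that behave in this way and fans that do not. Let $\Delta$ be the set of all weights. Equation \eqref{eq:fp} has exactly one solution at every positive profile if and only if $\Pi$ is continuous and
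\begin{equation}\label{eq:S}
\Pi(v)\subseteq \frac vw\,\Pi(w)+\Big(1-\frac vw\Big)\Delta\qquad\text{whenever }0<v<w.
\end{equation}
The same conditions are necessary for the existence of any continuous selection of solutions. We call \eqref{eq:S} the \emph{speed limit}: inequality aversion may rise at any rate, but it can fall only so fast. The limit depends on the range of utilities, and Theorem~\ref{thm:consistent} gives it for every open interval. On the whole real line it permits no contraction at all. There, increasing inequality aversion follows from the other axioms.

Our main result, Theorem~\ref{thm:main}, removes the inequality aversion axiom from EMY's main theorem. With continuity slightly weakened, the remaining axioms characterize the continuous fans that obey \eqref{eq:S}. The fan is unique, and the population is arbitrary. This includes the extension to a continuum of agents that EMY anticipate.

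We then turn to the other assumptions. Theorem~\ref{thm:nonconvex} removes convexity as well. Theorem~\ref{thm:weak} removes both the Inada condition and the inequality aversion axiom from the companion theorem. Theorem~\ref{thm:nomix} removes mixing invariance from both of EMY's representations, a step for which they report having no simple formula. It suffices to attach one number to each weight.

Implicit utility goes back to the betweenness theories of \citet{dekel} and \citet{chew}, which \citet{payro} extends to uncertainty. Apart from EMY, the closest work is \citet{ozbek}. For finitely many states and utilities in $[0,1]$, he characterizes level-dependent Choquet integrals by comonotonic betweenness, an axiom stronger than mixing invariance. His capacities are unique and need not move monotonically with the level. However, uniqueness of the solution is part of his definition of an admissible family, and he supplies a sufficient Lipschitz condition for it. On interior profiles, Theorem~\ref{thm:consistent} gives a necessary and sufficient condition, for a class that contains both his integrals and fans.

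Two of our constructions adapt known ideas. Writing a nonconvex criterion as a maximum of max-min criteria follows \citet{CFIL}; our task is to make each piece obey the speed limit. Theorem~\ref{thm:nomix} rests on quasiconcave duality \citep{luenberger,CF,CMMM}. Preferences with monotone relative ambiguity aversion already have representations of other kinds, due to \citet{xue} with convexity and \citet{FPS} without it. What that theorem adds is the fixed-point form with a monotone fan.

\section{Motivation: priority that rises and then falls}\label{sec:motivation}

Let $\bar x$ be average utility. The criteria in Example~\ref{ex:fast} belong to the \emph{contamination} family used by EMY, for which \eqref{eq:fp} reads
\begin{equation}\label{eq:contam}
v=(1-\rho(v))\,\bar x+\rho(v)\inf x,\qquad \rho(v)\in[0,1].
\end{equation}
Here the speed limit says that $(1-\rho(v))/v$ is nonincreasing. To double the weight on the average, welfare must at least double. Example~\ref{ex:fast} fails the test because that weight starts to grow from zero at a positive level of welfare.

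Now take $\rho(v)=v/(1+v^2)$. The derivative of $(1-\rho(v))/v$ is $2v/(1+v^2)^2-1/v^2<0$, so the speed limit holds. Offer this planner a choice between $(c,c)$ and $(c/3,7c/3)$. She strictly prefers the unequal profile exactly when $\rho(c)<1/3$, that is, when
\[
c<\frac{3-\sqrt5}{2}\qquad\text{or}\qquad c>\frac{3+\sqrt5}{2}.
\]
She accepts inequality in a catastrophe and in prosperity, and rejects it in between. Her preference violates both inequality aversion axioms, yet by Theorem~\ref{thm:main} it satisfies every other axiom in EMY's main theorem.

\section{The Model}

\subsection{Preliminary definitions and notation.}
Let $B$ be the space of bounded measurable functions on a measurable space of agents, with the supremum norm. We also allow $B$ to be $L^\infty$ of a probability space, in which case infima and suprema are essential ones. A society of $n$ agents has $B=\R^n$. We identify a number with the corresponding constant profile.

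Let $X=\{x\in B: x\ge0\}$. For an interval $J=(a,b)$ with $-\infty\le a<b\le\infty$, let $X_J=\{x\in B: a<\inf x,\ \sup x<b\}$. Put $\Xo=X_{(0,\infty)}$, and write $x\gg y$ if $x-y\in\Xo$.

The set $\Delta$ of \df{weights} consists of the positive linear functionals $\pi$ on $B$ with $\pi\cdot1=1$. These are finitely additive probabilities. We give $\Delta$ the weak$^*$ topology, in which it is compact. For $B=\R^n$ it is the simplex.

A \df{mean} is a nondecreasing function $M:B\to\R$ with $M(\alpha x+\beta)=\alpha M(x)+\beta$ for all $\alpha\ge0$ and $\beta\in\R$. A mean is $1$-Lipschitz and lies between $\inf x$ and $\sup x$. We use a standard consequence of the Hahn--Banach theorem \citep[see][]{GS}: the formula $M(x)=\min_{\pi\in P}\pi\cdot x$ is a bijection between nonempty closed convex sets $P\subseteq\Delta$ and superadditive means. One set contains another if and only if its mean is pointwise weakly smaller, and $\Delta$ corresponds to $\inf x$.

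\subsection{Axioms.}
A \df{preference} is a complete and transitive relation $\succeq$ on $X$. The following axioms are EMY's. Throughout, $x,y\in X$ and $c\ge0$.
\begin{enumerate}[itemsep=0pt]
\item \textit{Monotonicity:} $x\ge y$ implies $x\succeq y$, and $x\gg y$ implies $x\succ y$.
\item \textit{Convexity:} each set $\{x:x\succ c\}$ is convex.
\item \textit{Mixing invariance:} if $x\sim c$, then $\alpha x+(1-\alpha)c\sim c$ for $\alpha\in(0,1)$.
\item \textit{Increasing inequality aversion:} if $x\succ c$, then $\lambda x\succ\lambda c$ for $\lambda\in(0,1)$.
\item \textit{Decreasing inequality aversion:} if $x\succ c$, then $\lambda x\succ\lambda c$ for $\lambda>1$.
\item \textit{Inada:} if $\inf x=0$, then $x\sim0$.
\item \textit{Strong continuity:} the sets $\{y:y\succeq x\}$ and $\{y:x\succeq y\}$ are closed.
\item \textit{Weak continuity:} the sets $\{x:x\succ c\}$ are open in $X$, and the sets $\{c:c\succeq x\}$ and $\{c:x\succeq c\}$ are closed.
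\end{enumerate}
We add one axiom, which relaxes strong continuity at the boundary of $X$.
\begin{enumerate}[resume]
\item \textit{Continuity:} $\{y\in X:y\succeq x\}$ is closed, and $\{y\in\Xo:x\succeq y\}$ is closed in $\Xo$.
\end{enumerate}

\subsection{Fan social welfare functions.}
A \df{fan} on $J$ assigns a nonempty closed convex set $\Pi(v)\subseteq\Delta$ to each $v\in J$. Unless we say otherwise, $J=(0,\infty)$. Write
\[
m_v(x)=m^\Pi_v(x)=\min_{\pi\in\Pi(v)}\pi\cdot x .
\]
The fan is \df{increasing} or \df{decreasing} if it is so under inclusion. It is \df{continuous} if $v\mapsto m_v(x)$ is continuous for every $x\in B$, and \df{upper hemicontinuous} if these functions are lower semicontinuous. For $B=\R^n$ these are the usual notions for correspondences.

A fan is \df{admissible} if it is continuous and satisfies \eqref{eq:S}. Every continuous increasing fan is admissible. For an admissible fan and $x\in X$, let $u_\Pi(x)$ be the largest positive solution of \eqref{eq:fp}, or $0$ if there is none. We show below that this is well defined. For $x\gg0$ there is exactly one solution.

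\subsection{Main Results}

\subsubsection{When is welfare determined?}
The first result applies to fans, with $M_v=m_v$, but it needs no convexity. A fraction with an infinite denominator is read as zero.

\begin{theorem}\label{thm:consistent}
Let $(M_v)_{v\in J}$ be any family of means, where $J=(a,b)$. The following are equivalent.
\begin{enumerate}[(i),itemsep=0pt]
\item For every $x\in X_J$, the equation $M_v(x)=v$ has exactly one solution in $J$.
\item There is a continuous $u:X_J\to J$ with $M_{u(x)}(x)=u(x)$ for all $x\in X_J$.
\item For every $x\in B$, the function $v\mapsto M_v(x)$ is continuous and
\begin{equation}\label{eq:SL}
\frac{M_w(x)-M_v(x)}{w-v}\le\max\left\{\frac{M_v(x)-\inf x}{v-a},\ \frac{\sup x-M_v(x)}{b-v}\right\}\quad\text{for all }v<w.
\end{equation}
\end{enumerate}
When they hold,
\begin{equation}\label{eq:sign}
\sgn\big(u(x)-v\big)=\sgn\big(M_v(x)-v\big)\qquad\text{for all }x\in X_J,\ v\in J.
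\end{equation}
Moreover, \eqref{eq:SL} holds for all $x\in B$ if and only if the equation has at most one solution for every $x\in X_J$.
\end{theorem}

For $J=(0,\infty)$, inequality \eqref{eq:SL} says that $(M_v(x)-\inf x)/v$ is nonincreasing in $v$. Equivalently,
\begin{equation}\label{eq:S2}
M_v(x)\ge\frac vw M_w(x)+\Big(1-\frac vw\Big)\inf x\qquad\text{for }v<w.
\end{equation}
For a fan, the two sides of \eqref{eq:S2} are the means associated with the two sides of \eqref{eq:S}, so the conditions agree.

\subsubsection{Admissible fans.}
\begin{theorem}\label{thm:main}
A preference satisfies monotonicity, continuity, convexity, and mixing invariance if and only if it is represented by $u_\Pi$ for an admissible fan $\Pi$. The fan is unique. Moreover:
\begin{enumerate}[(a),itemsep=0pt]
\item increasing (decreasing) inequality aversion holds if and only if $\Pi$ is increasing (decreasing);
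\item strong continuity holds if and only if \eqref{eq:fp} has at most one positive solution for every $x\in X$.
\end{enumerate}
\end{theorem}

If $\Pi$ is increasing, then $m_v(x)-v$ is strictly decreasing, so the condition in (b) is automatic. Setting $\Pi(0)=\bigcap_{v>0}\Pi(v)$ extends such a fan continuously to zero, by compactness. Thus EMY's Theorem~1 is the increasing case of (a) with $B=\R^n$.

\subsubsection{Families of fans.}
Without convexity, the planner has several fans and uses the most favorable one.

\begin{theorem}\label{thm:nonconvex}
A preference satisfies monotonicity, continuity, and mixing invariance if and only if it is represented by $\max_{\Pi\in\mathcal F}u_\Pi$ for a family $\mathcal F$ of admissible fans, with the maximum attained at every profile. Such a preference satisfies increasing (decreasing) inequality aversion if and only if all the fans can be chosen increasing (decreasing).
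\end{theorem}

\subsubsection{Regular fans.}
Under weak continuity a fan may break the speed limit, and welfare then jumps. Call a fan \df{regular} if it is upper hemicontinuous and
\[
m_c(x)=\liminf_{v\uparrow c}m_v(x)\qquad\text{for all }c>0,\ x\in B.
\]
Every continuous fan is regular. A \df{viability set} for $\Pi$ is a convex, relatively open set $N\subseteq X$ such that $\Xo\subseteq N$, $N+X\subseteq N$, and each $x\in N$ satisfies $m_v(x)>v$ for all sufficiently small $v>0$. The set $\Xo$ always qualifies. Let $\underline u_{\Pi,N}(x)$ be the least positive solution of \eqref{eq:fp} if $x\in N$, and $0$ otherwise.

\begin{theorem}\label{thm:weak}
If $\Pi$ is regular and $N$ is a viability set for it, then $\underline u_{\Pi,N}$ is well defined. A preference satisfies monotonicity, weak continuity, convexity, and mixing invariance if and only if it is represented by such a function. The pair $(\Pi,N)$ is unique. Moreover:
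\begin{enumerate}[(a),itemsep=0pt]
\item Inada holds if and only if $N=\Xo$;
\item decreasing inequality aversion holds if and only if $\Pi$ is decreasing;
\item increasing inequality aversion holds if and only if $\Pi$ is increasing and $\lambda N\subseteq N$ for all $\lambda\in(0,1)$.
\end{enumerate}
\end{theorem}

A decreasing fan is regular exactly when it is upper hemicontinuous, so (a) and (b) give EMY's Theorem~3 upon setting $\Pi(0)=\Delta$. An increasing fan is regular exactly when it is continuous. The two continuity requirements that EMY place on fans are therefore cases of one condition.

\subsubsection{Extended fans.}
A fan asks each of its weighted averages to reach $v$. Without mixing invariance, each weight has its own target $\theta v$. An \df{extended fan} assigns to each $v>0$ a compact convex set $\Gamma(v)\subseteq\Delta\times\R_+$ that contains a pair $(\pi,\theta)$ with $\theta\ge1$. It is \df{normalized} if $\Gamma(v)\subseteq\Delta\times[0,1]$ for all $v$. Welfare solves
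\begin{equation}\label{eq:ext}
v=\min_{(\pi,\theta)\in\Gamma(v)}\big\{\pi\cdot x+(1-\theta)v\big\}.
\end{equation}
Fans are the case $\theta\equiv1$. Monotonicity again refers to inclusion. Continuity and upper hemicontinuity are defined as before, using the functions $v\mapsto\min_{\Gamma(v)}(\pi\cdot x-\theta t)$ for $(x,t)\in B\times\R$.

Let $u_\Gamma(x)$ be the largest positive solution of \eqref{eq:ext}, or $0$ if there is none. Let $\underline u_\Gamma(x)$ be the least positive solution if $x\gg0$, and $0$ otherwise. Each is well defined where it appears below.

\begin{theorem}\label{thm:nomix}\leavevmode
\begin{enumerate}[(a),itemsep=0pt]
\item A preference satisfies monotonicity, continuity, convexity, and increasing inequality aversion if and only if it is represented by $u_\Gamma$ for a normalized, continuous, increasing extended fan. The solution of \eqref{eq:ext} is then unique for $x\gg0$. If $B=\R^n$, strong continuity also holds.
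\item A monotone and continuous preference satisfies increasing inequality aversion if and only if it is represented by an attained maximum of functions $u_\Gamma$ over a family of continuous increasing extended fans.
\item A preference satisfies monotonicity, Inada, weak continuity, convexity, and decreasing inequality aversion if and only if it is represented by $\underline u_\Gamma$ for a normalized, upper hemicontinuous, decreasing extended fan.
\end{enumerate}
\end{theorem}

For example, let $\Gamma(v)$ be the convex hull of $\Delta\times[0,v/(1+v)]$ and the uniform weight paired with $\theta=1$. Welfare is at least $v$ when the average reaches $v$ and everyone has at least the share $v/(1+v)$ of $v$. This planner is utilitarian subject to a relative floor, which she lowers in a crisis. She violates mixing invariance, since $(1/2,5/2)\sim1$ but $(3/4,7/4)\succ1$.

\subsection{Remarks}\leavevmode

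\smallskip\noindent\textbf{The range of utilities.} The axioms make sense on any $X_J$, with constants drawn from $J$ and closedness taken relative to $X_J$.

\begin{proposition}\label{prop:range}
A complete and transitive relation on $X_J$ satisfies monotonicity, strong continuity, convexity, and mixing invariance if and only if it is represented by the solution of \eqref{eq:fp} for a continuous fan on $J$ whose means satisfy \eqref{eq:SL}. For $J=\R$ these are exactly the continuous increasing fans, and increasing inequality aversion follows.
\end{proposition}

\noindent\textbf{The Inada condition.} This condition is more restrictive than it looks. The next result implies that, apart from the Rawlsian preference, every preference in EMY's Theorem~3 violates strong continuity.

\begin{proposition}\label{prop:rawls}
The only preference that satisfies monotonicity, continuity, mixing invariance, and Inada is the one represented by $\inf x$.
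\end{proposition}

Nor can the condition simply be deleted from their theorem. Take two agents, the constant utilitarian fan, and $N=\Xo\cup\{x\in X:x_1+x_2>1\}$. By Theorem~\ref{thm:weak}, all their other axioms hold, and $(2,0)\succ(1,0)\sim0$. In their formula, the profiles with zero welfare are those with $\min_{\pi\in\Pi(0)}\pi\cdot x=0$, and these form a cone. Hence some object like $N$ is needed.

\smallskip\noindent\textbf{What is not covered.} We do not classify the mixing-invariant preferences that fail both convexity and continuity. If convexity is kept and every profile is indifferent to a constant, Lemma~\ref{lem:regular} still yields a unique regular fan.

\section{Application: a continuum of patients}

In EMY's ventilator problem, patients form a continuum and utilities are survival probabilities. Let $B=L^\infty[0,1]$. Our theorems allow finitely additive weights, and they must: the criterion $\pi\cdot x$ satisfies the axioms of Theorem~\ref{thm:main} for any $\pi\in\Delta$, and its fan is unique. For a planner who ignores patients' names, ordinary densities suffice.

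\begin{proposition}\label{prop:density}
In Theorem~\ref{thm:main}, suppose that $B=L^\infty[0,1]$ and that profiles with the same distribution are indifferent. Then $m_v(x)=\inf\{\int fx: f\in\Pi(v)\cap L^1\}$ for all $v>0$ and $x\in B$.
\end{proposition}

EMY study the criterion \eqref{eq:contam} with a smooth and strictly increasing $\rho$. We can say exactly which functions $\rho$ are available.

\begin{proposition}\label{prop:contam}
Let $B=L^\infty[0,1]$ and $\rho:(0,1)\to[0,1]$. Equation \eqref{eq:contam} has exactly one solution for every $x\in X_{(0,1)}$ if and only if $\rho$ is continuous and
\[
\frac{\rho(v)-\rho(w)}{w-v}\le\max\left\{\frac{1-\rho(v)}{v},\ \frac{\rho(v)}{1-v}\right\}\qquad\text{for }0<v<w<1.
\]
\end{proposition}

The function $\rho(v)=4v(1-v)$ qualifies, since the left side is $4(v+w-1)<4v$. This planner is nearly utilitarian when survival is very unlikely or very likely, and Rawlsian at $v=1/2$. The ceiling on utilities matters: without it, \eqref{eq:S2} would force her to remain Rawlsian at all higher levels.

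Suppose an efficient policy $x^E$ has an average that exceeds that of a fair policy $x^F$ by $D>0$, and a minimum that falls short by $G>0$. By \eqref{eq:sign}, the fair policy is strictly better exactly when $\rho(u(x^F))>D/(D+G)$. For given $D$ and $G$, this planner prefers it on a middle range of welfare levels, and prefers the efficient policy on either side.

\section{Proofs}

We begin with Theorem~\ref{thm:consistent}. Three lemmas then yield Theorems~\ref{thm:main} and~\ref{thm:nonconvex}. Theorems~\ref{thm:weak} and~\ref{thm:nomix} use separation arguments, and the propositions come last.

\subsection{Proof of Theorem~\ref{thm:consistent}.}
We first prove the final statement. If $x\in X_J$ has two solutions $v<w$, then the left side of \eqref{eq:SL} equals $1$, while both fractions on the right are below $1$. Conversely, suppose \eqref{eq:SL} fails at some $x\in B$ and $v<w$. Its left side $\sigma$ is then positive. Put
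\[
y=v+\frac{x-M_v(x)}{\sigma}.
\]
Since $\sigma$ exceeds both fractions, $\inf y>a$ and $\sup y<b$. Also $M_v(y)=v$ and $M_w(y)=w$, so $y\in X_J$ has two solutions.

\smallskip\noindent\textbf{(iii) implies (i).} For $x\in X_J$, the continuous function $M_v(x)-v$ is nonnegative at $v=\inf x$ and nonpositive at $v=\sup x$. So a solution exists, and we have just shown that it is unique.

\smallskip\noindent\textbf{(i) implies (ii).} Let $u(x)$ be the solution. We know that \eqref{eq:SL} holds. We claim that, for $x\in X_J$ and $v<w$, the inequality $M_v(x)\le v$ implies $M_w(x)<w$. If the first fraction attains the maximum in \eqref{eq:SL}, then that maximum is below $1$, and the claim follows. Otherwise $b$ is finite, and with $\tau=(w-v)/(b-v)\in(0,1)$,
\[
M_w(x)\le(1-\tau)M_v(x)+\tau\sup x<(1-\tau)v+\tau b=w.
\]
Applying the claim with $v=u(x)$, and its contrapositive with $w=u(x)$, gives \eqref{eq:sign}. Means are continuous, so the sets $\{u>v\}$ and $\{u<v\}$ are open. Hence $u$ is continuous.

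\smallskip\noindent\textbf{(ii) implies (iii).} Note that $u(c)=c$ for constants. Suppose $u(x)>v$, and choose $c\in J$ below $v$. By continuity, $u(\alpha x+(1-\alpha)c)=v$ for some $\alpha\in(0,1)$. Then $\alpha M_v(x)+(1-\alpha)c=v$, so $M_v(x)>v$. In the same way, with $c>v$, we see that $u(x)<v$ implies $M_v(x)<v$. This proves \eqref{eq:sign}. Solutions are therefore unique, and \eqref{eq:SL} holds.

Finally, fix $x\in B$, $c\in J$, and $s\ne M_c(x)$. Choose $t>0$ so that $y_v=v+t(x-s)$ lies in $X_J$ for all $v$ near $c$. By \eqref{eq:sign}, $M_v(x)-s$ has the sign of $u(y_v)-v$. The latter is continuous in $v$ and nonzero at $c$. So $M_v(x)-s$ has constant sign near $c$. As $s$ was arbitrary, $v\mapsto M_v(x)$ is continuous at $c$. \qed

\subsection{Proof of Theorem~\ref{thm:main}.}

\begin{lemma}\label{lem:ede}
Let $\succeq$ satisfy monotonicity and either continuity or weak continuity. Each $x\in X$ is indifferent to a unique constant $u(x)\in[\inf x,\sup x]$, and $u$ represents $\succeq$. Increasing (decreasing) inequality aversion holds if and only if $u(\lambda x)\ge\lambda u(x)$ for all $x$ and all $\lambda\in(0,1)$ (all $\lambda>1$). Under continuity, $u$ is continuous on $\Xo$, and $u(x)=\lim_{\ep\downarrow0}u(x+\ep)$ on $X$.
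\end{lemma}

\begin{proof}
We may assume $x\succ0$. The sets $\{c>0:c\succeq x\}$ and $\{c>0:x\succeq c\}$ are closed in $(0,\infty)$ and cover it. The first is nonempty by monotonicity. The second is nonempty because $\{c\ge0:c\succeq x\}$ is closed and omits $0$. By connectedness the sets meet. Monotonicity gives uniqueness, the bounds, and the representation.

Each inequality aversion axiom says that $u(x)>c\ge0$ implies $u(\lambda x)>\lambda c$, which is equivalent to $u(\lambda x)\ge\lambda u(x)$. The continuity axiom says that $u$ is upper semicontinuous on $X$ and continuous on $\Xo$. With monotonicity, this gives the limit.
\end{proof}

We call $u$ the \df{egalitarian equivalent}. It is the only representation with $u(c)=c$ for all $c$.

\begin{lemma}\label{lem:local}
Let $u:X_J\to J$ be continuous with $u(c)=c$, and suppose that the relation it represents is monotone and mixing invariant. There is a unique family of means with $M_{u(x)}(x)=u(x)$ on $X_J$. Under convexity, each $M_v$ is superadditive.
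\end{lemma}

\begin{proof}
For $v\in J$ and $x\in B$, define $M_v(x)$ as the number $s$ such that
\begin{equation}\label{eq:local}
u\big(v+t(x-s)\big)=v\quad\text{for all sufficiently small }t>0.
\end{equation}
Monotonicity allows at most one such $s$. To find one, fix $t>0$ so that $v+t(x-s)\in X_J$ for all $s\in[\inf x,\sup x]$. The value of $u$ is at least $v$ at $s=\inf x$ and at most $v$ at $s=\sup x$, so it equals $v$ for some $s$. By mixing invariance, that $s$ works for all smaller $t$.

The definition gives $M_v(\alpha x+\beta)=\alpha M_v(x)+\beta$. If $x\ge y$ and $M_v(x)<M_v(y)$, then $v+t(x-M_v(x))\gg v+t(y-M_v(y))$, contradicting \eqref{eq:local}. So $M_v$ is a mean. If $u(x)=v$, mixing invariance shows that $s=v$ satisfies \eqref{eq:local}. Conversely, if a family $M'$ has the stated property, then \eqref{eq:local} gives $v+t(M'_v(x)-s)=v$. Hence $M'=M$.

By Theorem~\ref{thm:consistent}, \eqref{eq:sign} holds. Assume convexity, and let $M_v(x)>r$ and $M_v(y)>s$. For small $t$, the function $u$ exceeds $v$ at $v+t(x-r)$ and at $v+t(y-s)$, and hence at their midpoint. So $M_v(x+y)>r+s$.
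\end{proof}

Call a family of means on $(0,\infty)$ \df{admissible} if it satisfies Theorem~\ref{thm:consistent}(iii). For $x\in X$, the ratio $M_v(x)/v$ is then continuous, nonincreasing by \eqref{eq:S2}, and tends to $0$ as $v\to\infty$. So we may let $u_M(x)$ be the largest positive solution of $M_v(x)=v$, or $0$ if there is none, and
\begin{equation}\label{eq:upper}
u_M(x)\ge v\iff M_v(x)\ge v\qquad(x\in X,\ v>0).
\end{equation}

\begin{lemma}\label{lem:means}
A preference satisfies monotonicity, continuity, and mixing invariance if and only if it is represented by $u_M$ for an admissible family of means. The family is unique. Increasing (decreasing) inequality aversion holds if and only if $v\mapsto M_v(x)$ is nonincreasing (nondecreasing) for every $x\in B$.
\end{lemma}

\begin{proof}
\textbf{Sufficiency.} Apply Lemma~\ref{lem:local} to the egalitarian equivalent $u$ on $\Xo$. The resulting family is admissible by Theorem~\ref{thm:consistent}. For $x\in X$ and $v>0$, Lemma~\ref{lem:ede} and \eqref{eq:sign} give
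\[
u(x)\ge v\iff u(x+\ep)\ge v\text{ for all }\ep>0\iff M_v(x)\ge v.
\]
Hence $u=u_M$.

\textbf{Necessity.} Clearly $u_M(c)=c$. By \eqref{eq:upper}, $u_M$ is nondecreasing and upper semicontinuous. By Theorem~\ref{thm:consistent}, it is positive and continuous on $\Xo$. Let $c=u_M(y)$, $x\gg y$, and $z=\alpha y+(1-\alpha)c$ with $\alpha\in(0,1)$. If $c=0$, then $u_M(x)>0$, and $u_M(z)=0$ because $z\le y$. If $c>0$, then $x,z\in\Xo$, $M_c(x)>c$, and $M_c(z)=c$. So \eqref{eq:sign} gives $u_M(x)>c$ and $u_M(z)=c$. This proves the axioms. Uniqueness follows from Lemma~\ref{lem:local}.

\textbf{Inequality aversion.} Fix $\lambda>0$. By Lemma~\ref{lem:ede}, it suffices to show that $u_M(\lambda x)\ge\lambda u_M(x)$ on $X$ if and only if $M_{\lambda v}\ge M_v$ for all $v$. Assume the former, and take $x\in B$. For small $t>0$, the profile $y=v+t(x-M_v(x))$ has $u_M(y)=v$. Then \eqref{eq:upper} gives $M_{\lambda v}(\lambda y)\ge\lambda v$, which says $M_{\lambda v}(x)\ge M_v(x)$. Conversely, assume the latter. If $u_M(x)=v>0$, then $M_{\lambda v}(\lambda x)\ge\lambda M_v(x)=\lambda v$, and \eqref{eq:upper} applies.
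\end{proof}

We now prove the theorem. Under convexity, the means are superadditive by Lemma~\ref{lem:local}, so they come from a unique fan, which is admissible. Conversely, the means of an admissible fan are admissible and concave, so $u_\Pi$ is quasiconcave by \eqref{eq:upper}. Together with Lemma~\ref{lem:means}, this proves everything except (b).

Suppose $x\in X$ has two positive solutions $v<w$. For $\lambda\in(0,1)$, \eqref{eq:upper} gives $u_\Pi(\lambda x)<v$, while $u_\Pi(x)\ge w$. So strong continuity fails. Suppose instead that positive solutions are unique. If $0<v<u_\Pi(x)$, then $m_v(x)>v$, and hence $u_\Pi(y)\ge v$ for all $y\in X$ near $x$. So $u_\Pi$ is lower semicontinuous as well as upper semicontinuous. \qed

\subsection{Proof of Theorem~\ref{thm:nonconvex}}

\subsubsection{Sufficiency.}
Let $u=u_M$ be given by Lemma~\ref{lem:means}. For each $y\in X$ with $c=u(y)>0$, we construct an admissible fan $\Pi_y$ whose means satisfy
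\begin{equation}\label{eq:minorant}
m_v\le M_v\ \text{ for all }v,\qquad m_c(y)\ge c.
\end{equation}
By \eqref{eq:upper}, $u_{\Pi_y}\le u$, with equality at $y$ and wherever $u=0$. These fans therefore form the required family.

For $r\le\sup y$, the set $H(r)=\{\pi\in\Delta:\pi\cdot y\ge r\}$ is nonempty, closed, and convex. Since $\Delta$ is compact, the minimax theorem applied to $\pi\cdot x+\alpha(r-\pi\cdot y)$ gives
\[
h_r(x):=\min_{\pi\in H(r)}\pi\cdot x=\sup_{\alpha\ge0}\big\{\alpha r+\inf(x-\alpha y)\big\}.
\]
Thus $r\mapsto h_r(x)$ is finite, convex, and lower semicontinuous on $(-\infty,\sup y]$, and hence continuous there. Since $x\ge\alpha y+\inf(x-\alpha y)$, we also have $h_r\le M_v$ whenever $r\le M_v(y)$.

For $v\ge c$, let $r(v)=\min_{w\in[c,v]}M_w(y)$. This function is continuous and nonincreasing, and $r(c)=c$. Define
\[
\Pi_y(v)=\begin{cases}\frac vc H(c)+\big(1-\frac vc\big)\Delta&\text{if }v\le c,\\[2pt] H(r(v))&\text{if }v\ge c.\end{cases}
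\]
The fan is continuous. The ratio $(m_v(x)-\inf x)/v$ is constant on $(0,c]$ and nonincreasing on $[c,\infty)$, so the fan is admissible. For $v\ge c$ we have $m_v=h_{r(v)}\le M_v$. For $v<c$, the inequality $m_v\le M_v$ follows from $h_c\le M_c$ and \eqref{eq:S2}. Finally $m_c(y)=h_c(y)\ge c$, which proves \eqref{eq:minorant}.

Under decreasing inequality aversion, $r(v)=c$ for all $v\ge c$, so $\Pi_y$ is decreasing. Under increasing inequality aversion, use instead $\Pi_y(v)=H(M_v(y))$ for all $v$. This fan is continuous and increasing, and it satisfies \eqref{eq:minorant}.

\subsubsection{Necessity.}
Let $u=\max_{\Pi\in\mathcal F}u_\Pi$ and $M_v=\sup_{\Pi\in\mathcal F}m_v^\Pi$. Each $M_v$ is a mean, and \eqref{eq:S2} passes to the supremum. Take $x\in\Xo$ and $c=u(x)$. By \eqref{eq:sign}, $m^\Pi_c(x)\le c$ for every $\Pi\in\mathcal F$, with equality for a maximizer. So $M_c(x)=c$. By Theorem~\ref{thm:consistent}, this solution is unique, and therefore $M$ is admissible. Thus $u=u_M$ on $\Xo$.

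On all of $X$ we have $u\le u_M$ by \eqref{eq:upper}. If $u_M(x)=c>0$, then $z=(x+c)/2$ lies in $\Xo$ and $u(z)=u_M(z)=c$. Some $\Pi\in\mathcal F$ therefore has $m_c^\Pi(z)=c$. Then $m_c^\Pi(x)=c$, so $u(x)\ge c$. Hence $u=u_M$, and Lemma~\ref{lem:means} gives the axioms. If all the fans are increasing (decreasing), then $M_v$ is nonincreasing (nondecreasing) in $v$, and the same lemma applies. \qed

\subsection{Proof of Theorem~\ref{thm:weak}.}
We use the supporting weights that EMY construct. The next lemma shows that they are regular without any inequality aversion axiom.

\begin{lemma}\label{lem:regular}
Let $\succeq$ satisfy monotonicity, convexity, and mixing invariance, and let each $x\in X$ be indifferent to a constant $u(x)$. Exactly one regular fan satisfies, for all $x\in X$ and $v>0$,
\begin{equation}\label{eq:two}
u(x)\ge v\ \Rightarrow\ m_v(x)\ge v,\qquad u(x)=v\ \Rightarrow\ m_v(x)=v.
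\end{equation}
It is $\Pi(v)=\{\pi\in\Delta:\pi\cdot y\ge v\text{ for all }y\succ v\}$.
\end{lemma}

\begin{proof}
The set $U=\{y\in X:y\succ v\}$ is convex, has nonempty interior in $B$, and satisfies $U+X\subseteq U$. Let $x\sim v$. By mixing invariance, $z=(x+v)/2\notin U$. So there is a nonzero continuous linear functional $\pi$ with $\pi\cdot z\le\pi\cdot y$ for all $y\in U$. It is positive because $U+X\subseteq U$, and we scale it to lie in $\Delta$. Since $x+\ep$ and $v+\ep$ belong to $U$, we get $\pi\cdot z\le\min\{\pi\cdot x,v\}$. But $\pi\cdot z$ is the average of these two numbers, so all three equal $v$. Thus $\pi\in\Pi(v)$ and $\pi\cdot x=v$.

Taking $x=v$ shows that $\Pi(v)$ is nonempty, and it is clearly closed and convex. If $u(x)\ge v$, then $x+\ep\in U$ for all $\ep>0$, so $m_v(x)\ge v$. This proves \eqref{eq:two}.

The graph of $\Pi$ is the intersection over $y\in X$ of the closed sets $\{(v,\pi):u(y)\le v\text{ or }\pi\cdot y\ge v\}$. As $\Delta$ is compact, each set $\{v:m_v(x)\le r\}$ is closed in $(0,\infty)$. So $\Pi$ is upper hemicontinuous.

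We claim that any two fans satisfying \eqref{eq:two}, with means $m$ and $m'$, obey
\begin{equation}\label{eq:cross}
\liminf_{v\uparrow c}m'_v(z)\le m_c(z)\qquad\text{for all }c>0,\ z\in B.
\end{equation}
If not, we can add a constant to $z$ and find $\delta\in(0,c)$ so that $m_c(z)<0<m'_v(z)$ for all $v\in(c-\delta,c)$. Rescale $z$ so that $\|z\|<\delta$, and put $x=c+z$ and $v=u(x)$. Then $v>c-\delta$ by monotonicity, and $v<c$ because $m_c(x)<c$. Hence $m'_v(x)>c>v$, contradicting \eqref{eq:two}.

With $m'=m$, inequality \eqref{eq:cross} and upper hemicontinuity show that $\Pi$ is regular. For two regular fans it gives $m'_c\le m_c$, and equality follows by symmetry.
\end{proof}

\subsubsection{Sufficiency.}
Take $u$ from Lemma~\ref{lem:ede} and $\Pi$ from Lemma~\ref{lem:regular}, and let $N=\{x:x\succ0\}$. Suppose $0<v<u(x)$. By weak continuity, $\lambda x\succ v$ for some $\lambda\in(0,1)$, so $m_v(x)\ge v/\lambda>v$. With \eqref{eq:two}, this shows that $u(x)$ is the least positive solution for each $x\in N$. It also gives the last requirement of a viability set, and the axioms give the others. So $u=\underline u_{\Pi,N}$.

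\subsubsection{Necessity.}\label{sec:weaknec}
Let $\Pi$ be regular, let $N$ be a viability set, and take $x\in N$. The set $\{v>0:m_v(x)\le v\}$ is nonempty, bounded away from zero, and closed. Let $c$ be its least element. Regularity gives $m_c(x)=\liminf_{v\uparrow c}m_v(x)\ge c$, so $c$ is the least positive solution. Thus $u=\underline u_{\Pi,N}$ is well defined, and for every $c\ge0$,
\begin{equation}\label{eq:strict}
\{x:u(x)>c\}=\{x\in N:m_v(x)>v\text{ for all }v\in(0,c]\}.
\end{equation}

\smallskip\noindent\textbf{Convexity and monotonicity.} The sets \eqref{eq:strict} are convex and are preserved by adding elements of $X$. So convexity holds and $u$ is nondecreasing. If $x\gg y$, then $u(x)>0$. If also $u(x)=u(y)=c$, then $m_c(x)=c=m_c(y)$, which is impossible.

\smallskip\noindent\textbf{Weak continuity.} Since $u(c)=c$, we need only show that \eqref{eq:strict} is open in $X$. Let $u(x)>c$. Choose $\ep>0$ with $x'=\max\{x-\ep,0\}\in N$, and put $\delta=u(x')>0$. By lower semicontinuity, there is $\eta>0$ with $m_v(x)-v\ge\eta$ on the compact, possibly empty, interval $[\delta,c]$. Let $y\in X$ satisfy $\|y-x\|<\min\{\ep,\eta\}$. Then $y\ge x'$, so $y\in N$ and $m_v(y)>v$ for $v<\delta$. The choice of $\eta$ gives $m_v(y)>v$ on $[\delta,c]$. Hence $u(y)>c$.

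\smallskip\noindent\textbf{Mixing invariance.} Let $u(x)=c$ and $z=\alpha x+(1-\alpha)c$. If $c=0$, monotonicity gives $u(z)=0$. Otherwise $z\in\Xo$, and $m_v(z)=\alpha m_v(x)+(1-\alpha)c$ exceeds $v$ for $v<c$ and equals $c$ at $v=c$. So $u(z)=c$.

\smallskip\noindent\textbf{Uniqueness and (a)--(c).} Any representing pair has $N=\{x:x\succ0\}$ and satisfies \eqref{eq:two}. This gives (a) and, by Lemma~\ref{lem:regular}, uniqueness. Fix $\lambda>0$. Suppose that $x\succ c$ always implies $\lambda x\succ\lambda c$. Then $\lambda N\subseteq N$. Also $\Pi(\lambda v)\subseteq\Pi(v)$, because $\pi\in\Pi(\lambda v)$ and $y\succ v$ give $\pi\cdot\lambda y\ge\lambda v$. Conversely, these inclusions give $m_{\lambda v}(\lambda x)\ge\lambda m_v(x)$, and \eqref{eq:strict} returns the implication. Since $\lambda N\subseteq N$ is automatic for $\lambda>1$, parts (b) and (c) follow. \qed

\subsection{Proof of Theorem~\ref{thm:nomix}.}
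Write $g_v(x)=\min_{\Gamma(v)}(\pi\cdot x-\theta v)$, so that \eqref{eq:ext} reads $g_v(x)=0$. In $x$, this function is nondecreasing, concave, and $1$-Lipschitz, and $g_v(x+\beta)=g_v(x)+\beta$. We always have $g_v(x)\le\sup x-v$. Normalization is equivalent to $g_v(v)=0$ for all $v$. Also,
\begin{equation}\label{eq:scale}
\Gamma(\lambda v)\subseteq\Gamma(v)\quad\Longrightarrow\quad g_{\lambda v}(\lambda x)\ge\lambda g_v(x).
\end{equation}

\subsubsection{Sufficiency.}
Let $u$ be the egalitarian equivalent. For (a) and (c), define
\[
\Gamma(v)=\{(\pi,\theta)\in\Delta\times[0,1]:\pi\cdot y\ge\theta v\text{ for all }y\succ v\}.
\]
By monotonicity, we may replace $y\succ v$ with $y\succeq v$. The set is compact and convex, and it contains $\Delta\times\{0\}$. For each $\pi\in\Delta$ it contains the pair with $\theta v=\inf\{\pi\cdot y:y\succ v\}$. As in the preceding proof, $\Gamma$ has a closed graph, and it is increasing (decreasing) under increasing (decreasing) inequality aversion.

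\smallskip\noindent\textbf{Part (a).} The set $U(v)=\{y\in X:u(y)\ge v\}$ is closed in $B$ and convex, and $U(v)+X\subseteq U(v)$. A point outside it is strictly separated from it by some $\pi\in\Delta$. Therefore, for all $x\in B$ and $t\in\R$,
\[
g_v(x)\ge t\iff x-t\in U(v).
\]
In particular $g_v(v)=0$, so $\Gamma$ is a normalized extended fan.

The function $v\mapsto g_v(x)$ is nonincreasing. It is left continuous because $U(v)=\bigcap_{w<v}U(w)$. It is right continuous because $x-t\in U(v)$ implies $x-t+\ep\in U(w)$ for some $w>v$. It follows that $u=u_\Gamma$. Finally, $\min_{\Gamma(v)}(\pi\cdot x-\theta t)$ equals $(t/v)g_v(vx/t)$ for $t>0$ and $\inf x$ for $t\le0$. So $\Gamma$ is continuous.

\smallskip\noindent\textbf{Part (b).} Fix $y\in X$ with $c=u(y)>0$. By Lemma~\ref{lem:ede}, $\beta\mapsto u(y+\beta)$ is a continuous increasing bijection from $[0,\infty)$ to $[c,\infty)$. Let $\beta(v)$ be its inverse, extended by $0$ for $v<c$. Put
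\[
z_v=\frac{y+\beta(v)}{c},\qquad\Gamma_y(v)=\{(\pi,\theta)\in\Delta\times\R_+:\theta\le\pi\cdot z_v\}.
\]
This is an increasing extended fan, since $\sup z_v\ge1$. It is continuous, since $\min_{\Gamma_y(v)}(\pi\cdot x-\theta t)=\inf(x-\max\{t,0\}z_v)$. Thus $u_{\Gamma_y}(x)\ge v$ if and only if $x\ge vz_v$. Now $u(vz_v)\ge v$, by increasing inequality aversion for $v<c$ and by monotonicity for $v\ge c$. Hence $u_{\Gamma_y}\le u$, with equality at $y$ and wherever $u=0$.

\smallskip\noindent\textbf{Part (c).} The closed graph gives upper hemicontinuity. By Inada and weak continuity, $U=\{y\in X:y\succ v\}$ is open in $B$. If $x\in U$, then $x-\ep\in U$ for some $\ep>0$, so $g_v(x)>0$. If $x\sim v$, then $g_v(x)\ge0$ by definition, and separating $x$ from $U$ gives $g_v(x)\le0$. So $\Gamma$ is normalized, and $u(x)$ is the least positive solution for each $x\gg0$. Inada covers the other profiles.

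\subsubsection{Necessity.}
In each part, $\theta$ is bounded on $\Gamma(v)$ locally uniformly in $v$. So $v\mapsto g_v(x)$ is continuous in (a) and (b), and lower semicontinuous in (c).

\smallskip\noindent\textbf{Parts (a) and (b).} Let $\Gamma$ be continuous and increasing. Then $g_v(x)$ is nonincreasing in $v$ and eventually negative. So $u_\Gamma$ is well defined, and $u_\Gamma(x)\ge v$ if and only if $g_v(x)\ge0$. It is therefore nondecreasing, quasiconcave, and upper semicontinuous. By \eqref{eq:scale}, $u_\Gamma(\lambda x)\ge\lambda u_\Gamma(x)$ for $\lambda\in(0,1)$.

Suppose $\Gamma$ is normalized, so that $u_\Gamma(c)=c$. Let $x\gg y$ and $c=u_\Gamma(y)$. If $c=0$, then $u_\Gamma(x)\ge\inf x>c$. If $c>0$, then $g_c(x)>0$, and continuity in $v$ gives $u_\Gamma(x)>c$. Next, if $x\gg0$ or $B=\R^n$, then for each $\lambda\in(0,1)$ all $y\in X$ near $x$ satisfy $y\ge\lambda x$. For them $u_\Gamma(y)\ge\lambda u_\Gamma(x)$, which gives lower semicontinuity at $x$. Finally, if $x\gg0$ and $g_v(x)=0$, a minimizing pair has $\theta>0$. That pair shows that $g_w(x)<0$ for all $w>v$. This proves (a).

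For (b), let $W=\max_\Gamma u_\Gamma$ represent $\succeq$; we must relate $W$ to the egalitarian equivalent $u$. Write $W=\phi\circ u$ with $\phi(c)=W(c)$. As everywhere in this paper, the solution of the fixed-point equation is a level of welfare in utility units, and the representation in (b) is understood in that sense: $W(c)=c$ for all constants.\footnote{In all the other statements this equality is automatic. In (b) it is part of the meaning of the representation, because the individual extended fans need not be normalized. The family constructed in the sufficiency proof satisfies it.} Then $W=u$. The inequality $u_\Gamma(\lambda x)\ge\lambda u_\Gamma(x)$ passes to the maximum, and Lemma~\ref{lem:ede} gives the axiom.

\smallskip\noindent\textbf{Part (c).} For $x\gg0$ we have $\inf x-v\le g_v(x)\le\sup x-v$, so there is a least $c>0$ with $g_c(x)\le0$. For $v<c$, the inclusion $\Gamma(c)\subseteq\Gamma(v)$ gives $0<g_v(x)\le g_c(x)+c-v$. Hence $g_c(x)=0$. So $\underline u_\Gamma$ is well defined, and \eqref{eq:strict} holds with $N=\Xo$ and $m_v=g_v+v$.

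Given this, the proofs of convexity, monotonicity, and weak continuity in Section~\ref{sec:weaknec} apply unchanged. They use only that $m_v$ is nondecreasing and concave, fixes constants, commutes with adding constants, and is lower semicontinuous in $v$. Inada holds by definition, and decreasing inequality aversion follows from \eqref{eq:strict} and \eqref{eq:scale}. \qed

\subsection{Proof of Proposition~\ref{prop:range}.}
By connectedness of $J$, the axioms give a continuous egalitarian equivalent on $X_J$. Lemma~\ref{lem:local} yields a fan, and Theorem~\ref{thm:consistent} gives its properties. Conversely, Theorem~\ref{thm:consistent} gives a continuous solution $u$. Monotonicity, convexity, and mixing invariance follow from \eqref{eq:sign}, since each $m_v$ is a concave mean. For $J=\R$ the right side of \eqref{eq:SL} is zero, so the condition says that $\Pi$ is increasing. If $x\succ c\ge0$ and $\lambda\in(0,1)$, then $m_{\lambda c}(\lambda x)\ge\lambda m_c(x)>\lambda c$. \qed

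\subsection{Proof of Proposition~\ref{prop:rawls}.}
The criterion $\inf x$ satisfies the axioms. Conversely, take $M$ from Lemma~\ref{lem:means}. If $\inf x=0$, then Inada and \eqref{eq:upper} give $tM_v(x)<v$ for all $t,v>0$. So $M_v(x)=0$. Adding constants shows that $M_v(x)=\inf x$ on $B$, and hence $u_M(x)=\inf x$. \qed

\subsection{Proof of Proposition~\ref{prop:density}.}
By \eqref{eq:local}, $m_v(x)$ depends only on the distribution of $x$. \citet{JST} prove that a law-invariant, nondecreasing, concave function on $L^\infty[0,1]$ that commutes with adding constants is $\sigma(L^\infty,L^1)$-upper semicontinuous. So the convex cone $K=\{z:m_v(z)\ge0\}$ is closed in that topology.

If $s>m_v(x)$, separation gives $f\in L^1$ with $\int f(x-s)<0\le\int fz$ for all $z\in K$. Since $X\subseteq K$, we have $f\ge0$, and we may take $\int f=1$. Setting $z=y-m_v(y)$ shows that $\int fy\ge m_v(y)$ for all $y\in B$. Thus $f\in\Pi(v)$ and $\int fx<s$. \qed

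\subsection{Proof of Proposition~\ref{prop:contam}.}
Apply Theorem~\ref{thm:consistent} with $J=(0,1)$. The means are continuous in $v$ exactly when $\rho$ is. Inequality \eqref{eq:SL} is trivial for constants and is unaffected by positive affine transformations of $x$. So assume $\inf x=0$ and $\sup x=1$. Then $\bar x$ can be any number in $(0,1)$, and after division by $\bar x$ the inequality reads
\[
\frac{\rho(v)-\rho(w)}{w-v}\le\max\left\{\frac{1-\rho(v)}{v},\ \frac{1/\bar x-1+\rho(v)}{1-v}\right\}.
\]
The right side is nonincreasing in $\bar x$ and converges to the stated bound as $\bar x\uparrow1$. \qed

\end{document}
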